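\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ai}{\operatorname{Ai}}

\title{Decay rates and lifetimes of correlation peaks in chains of short range oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

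\begin{document}

\begin{abstract}
We study the equilibrium correlation functions of a chain of oscillators with nonnegative couplings of range $m$. For the harmonic chain we find all possible decay rates. Position and momentum correlations decay exactly like $t^{-1/n}$, where $n$ is $3$, an integer in $[4,m+1]$, or an even integer in $[4,2m]$. Each of these values occurs, and we compute the dimension of the set of couplings that produces it. We then add cubic and quartic terms of sizes $\eps$ and $\eps^2$. In the thermodynamic limit, and for all times of order $\eps^{-2}$, we prove that each nonzero Fourier mode of the momentum correlation is the harmonic one with a shifted frequency and an explicit exponential damping. Hence the peaks inside the sound cone keep their harmonic shape, in a weak sense, and fade on the time scale $\eps^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

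The subject of this paper is the ring of $N$ particles with Hamiltonian
\begin{equation}\label{H}
H_\eps=\sum_{j\in\Z/N\Z}\Big(\frac{p_j^2}{2}+\sum_{s=1}^m\kappa_sV(q_{j+s}-q_j)\Big),\qquad
V(d)=\frac{d^2}2+\eps\chi\frac{d^3}3+\eps^2\gamma\frac{d^4}4 .
\end{equation}
The couplings $\kappa=(\kappa_1,\dots,\kappa_m)$ lie in the cone
\[
\cK=\{\kappa_1>0,\ \kappa_m>0,\ \kappa_s\ge0\text{ for }1<s<m\}.
\]
We assume $\chi^2<3\gamma$, so that $V$ is uniformly convex. Initial data are drawn from the Gibbs measure of $H_\eps$ at inverse temperature $\beta$ on $\{\sum p_j=\sum q_j=0\}$, and $\la\cdot\ra$ is the corresponding average.

For $\eps=0$, Grava, Kriecherbauer, Mazzuca and McLaughlin \cite{GKMM} constructed local elongations $r_j=\sum_{s=0}^m\tau_sq_{j+s}$ for which $H_0=\sum_j e_j$ with $e_j=(p_j^2+r_j^2)/2$. Extending the nearest neighbour computation of \cite{MM}, they found the limits $S_{\alpha\alpha'}(j,t)$, as $N\to\infty$, of the space-time covariances of $(r_j,p_j,e_j)$. These limits are governed by the dispersion relation $f$, where
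\[
f(k)^2=F(k):=2\sum_{s=1}^m\kappa_s(1-\cos sk).
\]
(Our $k$ is $2\pi$ times theirs.) Their main results are Airy asymptotics of the two fastest peaks when $f$ is concave, and the existence of $(m-1)$-parameter families of chains with Pearcey peaks decaying like $t^{-1/4}$ \cite[Theorems 2.6, 2.7]{GKMM}. They left two questions open. First, a parameter count suggested that the rate $t^{-1/(3+p)}$ occurs on sets of dimension $m-p$; they proved this for $p=1$. Second, their simulations indicated that the slow peaks survive a weak nonlinearity and are destroyed by a stronger one.

On the linear side, Mielke and Patz obtained sharp dispersive estimates for oscillator chains \cite{MP1}, and uniform expansions across Airy fronts \cite{MP2}. Once the degeneracies of $f$ are known, the asymptotics follow by stationary phase. The issue is which degeneracies a given range and nonnegative couplings allow.

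On the nonlinear side, the closest rigorous results in the thermodynamic limit concern nearest neighbour chains. They show that energies of packets of modes \cite{MBC} and Toda integrals \cite{GMMP} are almost conserved up to times of order $\eps^{-2}$. These quantities do not see the phases of the modes, which create the peaks. Lukkarinen and Spohn \cite{LS} proved exponential damping of mode correlations, for short kinetic times, for the lattice Schr\"odinger equation in dimension at least four. For quartic chains, Vassilev and Wu \cite{VW} justify the wave kinetic equation up to at most the power $2/3$ of its time scale. For the integrable Toda lattice at fixed temperature, Aggarwal and Nicoletti \cite{AN} determine the ballistic scaling of the correlations.

Our first result answers the first question completely (Theorems \ref{thm:asy} and \ref{thm:class}). For every $\kappa\in\cK$ there is an integer $n$ such that
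\[
\sup_j|S_{\alpha\alpha'}(j,t)|\asymp t^{-1/n}\quad(\alpha,\alpha'=1,2),\qquad \sup_jS_{33}(j,t)\asymp t^{-2/n}.
\]
The set $\Sigma_n$ of couplings with exponent $n$ has Hausdorff dimension
\begin{equation}\label{dim}
\dim\Sigma_n=\begin{cases}
m,& n=3,\\
m+1-n/2,& n\text{ even},\ 4\le n\le 2m,\\
m+3-n,& n\text{ odd},\ 5\le n\le m+1,
\end{cases}
\end{equation}
and it is empty for all other $n$. So the slowest rate for $m\ge2$ is $t^{-1/(2m)}$, whereas the parameter count predicts $t^{-1/(m+2)}$. For travelling peaks inside the sound cone the count is correct when $p\le m-2$. It fails at $p=m-1$ because of the signs of the couplings.

Our second result concerns $\eps\neq0$ (Theorem \ref{thm:kin}). Let $\beta=1$. For $0<k<2\pi$ and $|t|\le T\eps^{-2}$, with $T$ arbitrary,
\begin{equation}\label{intro-kin}
\sum_je^{-ijk}\la p_j(t)p_0(0)\ra=e^{-\Gamma(k)\eps^2|t|}\cos\big((f(k)+\eps^2\Delta(k))t\big)+o(1)
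\end{equation}
as $\eps\to0$ and $N\eps^2\to\infty$. The rate $\Gamma$ is explicit, and it is positive if $\chi\ne0$. Thus the slow peaks persist for $t\ll\eps^{-2}$, and for $\chi\neq0$ this range is optimal. We know of no earlier proof of such a limit for an anharmonic chain.

The damping comes from long thermal sound waves, which modulate the frequency of a phonon at random. Damping by long wave fluctuations is familiar in physics; see \cite{RS} for spin chains. It acts much earlier than four-phonon collisions, whose time scale is $\eps^{-4}$. We absorb the modulation into a random phase factor, in the spirit of the gauge transformations used for dispersive equations \cite{Tao}. The remaining terms are removed by a normal form, whose error is estimated in the invariant measure as in \cite{MBC}.

The nonlinear result has two limitations. It describes peaks after averaging over their own width, and not site by site. Also, \eqref{intro-kin} excludes $k=0$. For the Airy peak we obtain only the elementary range $t\ll\eps^{-3/2}$, which we do not claim to be optimal.

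Section \ref{sec:harm} treats the harmonic chain and Section \ref{sec:nonlin} the anharmonic one. Two technical lemmas are proved in the appendices.

\section{The harmonic chain}\label{sec:harm}

We fix the branch of $f$ by setting
\[
f(k)=2\sin(k/2)\sqrt{B(k)},\qquad B(k)=\sum_{s=1}^m\kappa_s\frac{\sin^2(sk/2)}{\sin^2(k/2)}\ge\kappa_1 .
\]
Then $f$ is real analytic on $\T=\R/4\pi\Z$, it is odd, and $f(k+2\pi)=-f(k)$. Put $v_0=(\sum s^2\kappa_s)^{1/2}$ and $\lambda_0=\frac12(v_0^{-1}\sum s^4\kappa_s)^{1/3}$. By \cite[Lemma 2.5]{GKMM},
\begin{equation}\label{sound}
f'(0)=v_0,\qquad f'''(0)=-2\lambda_0^3,\qquad |f'(k)|<v_0\quad\text{for }k\notin2\pi\Z .
\end{equation}
The symbol $\omega(k)=\sum_s\tau_se^{isk}$ satisfies $|\omega|=|f|$ and $\omega'(0)=iv_0$. The formulas of \cite[Lemma 2.4]{GKMM}, with the negative frequencies placed on $[2\pi,4\pi]$, read
\begin{equation}\label{rep}
S_{\alpha\alpha'}(j,t)=\frac1{4\pi\beta}\int_\T g_{\alpha\alpha'}(k)e^{i(tf(k)-jk)}dk\quad(\alpha,\alpha'=1,2),\qquad
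S_{33}=\frac12\sum_{\alpha,\alpha'=1}^2S_{\alpha\alpha'}^2 .
\end{equation}
Here $g_{11}=g_{22}=1$ and $g_{21}=\overline{g_{12}}=i\omega/f$. These amplitudes are smooth and of modulus one.

The \emph{order} $n(k)$ of a point $k$ is the least $n\ge2$ with $f^{(n)}(k)\ne0$. We write
\[
f^{(n)}(k)=\varsigma\,(n-1)!\,\lambda^n,\qquad \varsigma=\varsigma(k)=\pm1,\quad\lambda=\lambda(k)>0,
\]
and $n_{\max}=\max_kn(k)$. By symmetry the maximum is attained in $[0,\pi]$. The profiles of the peaks are the improper integrals
\[
\cA_n^\varsigma(w)=\frac1{2\pi}\int_\R e^{i(\varsigma y^n/n-wy)}dy .
\]
Thus $\cA_3^-=\Ai$, and $\cA_4^\pm$ are rescaled Pearcey integrals.

\subsection*{Shape and height of the peaks}
The methods of this subsection are standard.

\begin{theorem}\label{thm:asy}
Let $\kappa\in\cK$, $\alpha,\alpha'\in\{1,2\}$ and $t\to\infty$.
\begin{itemize}
\item[a)] $\sup_j|S_{\alpha\alpha'}(j,t)|\asymp t^{-1/n_{\max}}$ and $\sup_jS_{33}(j,t)\asymp t^{-2/n_{\max}}$.
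\item[b)] Let $|v|\le v_0$, and let $n$ be the largest order of a solution $k\in\T$ of $f'(k)=v$. For bounded $(j-vt)/t^{1/n}$,
\[
S_{\alpha\alpha'}(j,t)=\sum_{f'(k)=v,\ n(k)=n}\frac{g_{\alpha\alpha'}(k)e^{i(tf(k)-jk)}}{2\beta\lambda(k)t^{1/n}}\,
\cA_n^{\varsigma(k)}\Big(\frac{j-vt}{\lambda(k)t^{1/n}}\Big)+O(t^{-2/n}+t^{-1/n'}).
\]
Here $n'$ is the largest order below $n$ among the solutions. The last term is absent if there is none.
\item[c)] In particular, for bounded $w=(j-v_0t)/(\lambda_0t^{1/3})$ and without any concavity assumption,
\[
S_{\alpha\alpha'}=\frac{(-1)^{\alpha+\alpha'}\Ai(w)}{2\beta\lambda_0t^{1/3}}+O(t^{-2/3}),\qquad
S_{33}=\frac{\Ai(w)^2}{2\beta^2\lambda_0^2t^{2/3}}+O(t^{-1}).
\]
\end{itemize}
\end{theorem}

\begin{proof}
We drop the indices $\alpha,\alpha'$. By van der Corput's lemma \cite[Ch.~VIII]{St}, a smooth piece of \eqref{rep} supported in an interval where $|f^{(r)}|\ge c>0$, with $r\ge2$, is $O(t^{-1/r})$ uniformly in $j$. A partition of unity gives the upper bounds in a).

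For the lower bound take $k_0$ of order $n=n_{\max}$. Put $v=f'(k_0)$ and $h=t^{-1/n}$, and fix a nonzero $\phi\ge0$ in $C_c^\infty(\R)$. Let
\[
\Psi(k)=\phi\big((k-k_0)/h\big)\,\overline{g(k)}\,e^{-itf(k)} .
\]
Two integrations by parts give $|\int\Psi e^{ijk}dk|\le Ch(1+h|j-vt|)^{-2}$, and the sum of this bound over $j$ is $O(1)$. Since $g(k+2\pi)=\pm g(k)$, \eqref{rep} yields
\[
C\sup_j|S(j,t)|\ge\Big|\sum_jS(j,t)\int\Psi e^{ijk}dk\Big|
=\frac h{2\beta}\Big|\int\phi(y)\big(1\pm e^{-2itf(k_0+hy)}\big)dy\Big| .
\]
The modulus of $\int\phi\, e^{-2itf}dy$ tends to $0$ if $v\ne0$. If $v=0$, it tends to $|\int\phi\, e^{-2i\varsigma\lambda^ny^n/n}dy|<\int\phi$. So the right side is at least $ch$. The claim for $S_{33}$ follows from \eqref{rep}.

In b), the region away from the solutions of $f'=v$ contributes $O(t^{-\infty})$, and solutions of lower order contribute $O(t^{-1/n'})$. Near a solution $k_0$ of order $n$, substitute $k=k_0+\varphi(z)$ so that $f(k)-f(k_0)-v(k-k_0)=\varsigma z^n/n$ and $\varphi'(0)=1/\lambda$. Extend $\varphi$ to $\R$ with bounded derivatives. With $h=t^{-1/n}$ and $W=h(j-vt)$, the contribution of $k_0$ is
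\[
\frac{h\,e^{i(tf(k_0)-jk_0)}}{4\pi\beta}\int e^{i\varsigma y^n/n}\,e^{-iW\varphi(hy)/h}\,\mathsf a(hy)\,dy,\qquad \mathsf a\in C_c^\infty,\quad \mathsf a(0)=g(k_0)/\lambda .
\]
The difference $e^{-iW\varphi(hy)/h}\mathsf a(hy)-e^{-iWy/\lambda}\mathsf a(0)$ and each of its derivatives are $O(h(1+y^2))$. On $|y|\ge1$ every integration by parts gains a factor $|y|^{1-n}$. Hence the difference contributes $O(h)$ to the integral, which proves b).

For c), note that by \eqref{sound} the only solution of $f'=v_0$ is $k=0$, where $g_{12}=g_{21}=-1$.
\end{proof}

\begin{remark}
In \cite[Theorem 2.6 b)]{GKMM} the Airy formula is stated with an error $O(t^{-1/2})$ uniform in $j$. This cannot hold, which is why we work in windows around the peaks. For $m=\kappa_1=\beta=1$ one has $S_{11}=J_{2j}(2t)$. Take $j=t\cos a$ with $a\asymp t^{-1/5}$. By Debye's formula and the asymptotics of $\Ai$, both $S_{11}$ and the Airy term oscillate with amplitude $\sim(\pi ta)^{-1/2}\asymp t^{-2/5}$. Their phases are $2t(\sin a-a\cos a)-\frac\pi4$ and $\frac23t(2\sin\frac a2)^3-\frac\pi4$, which differ by $ta^5/60+o(1)$. So the error reaches the size $t^{-2/5}$. For uniform expansions see \cite{MP2}.
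\end{remark}

\subsection*{The possible decay rates}
Let $\Sigma_n=\{\kappa\in\cK:n_{\max}=n\}$. Let $\cI_n$ be the set of $\kappa\in\cK$ for which some $k\in(0,\pi)$ has order exactly $n$.

\begin{theorem}\label{thm:class}
Let $m\ge1$.
\begin{itemize}
\item[a)] We have $n(0)=3$ and $n(\pi)\in\{2,4,\dots,2m\}$. For $1\le q\le m$, the set of $\kappa\in\cK$ with $n(\pi)=2q$ has dimension $m+1-q$.
\item[b)] The set $\cI_n$ is empty for $n\ge m+2$, and has dimension $m+3-n$ for $3\le n\le m+1$. In the latter case it contains a manifold of this dimension on which the point of order $n$ has $f'\ne0$, and on which $n(\pi)=2$.
\item[c)] The set $\Sigma_n$ is nonempty exactly for the values of $n$ listed in \eqref{dim}, and has the dimension given there.
\end{itemize}
\end{theorem}

\begin{proof}
Put $u=\cos k$. The map $\kappa\mapsto F$ is a linear bijection from $\R^m$ onto the polynomials in $u$ of degree at most $m$ that vanish at $u=1$.

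a) The first claim is \eqref{sound}. Since $1+u\sim(k-\pi)^2/2$, we have $n(\pi)=2q$ exactly when $dF/du$ has a zero of multiplicity $q-1$ at $u=-1$. So $q\le m$, and this condition defines a relatively open part of a linear space $L_q$ of dimension $m+1-q$. It is satisfied by
\begin{equation}\label{Fq}
F_q=1-\Big(\frac{1+u}2\Big)^q\Big(\frac{2+u}3\Big)^{m-q}.
\end{equation}
Each linear factor in \eqref{Fq} has positive Fourier coefficients. Hence all $m$ couplings of $F_q$ are positive.

b) Write $F''(k)=2\sum s^2\kappa_s\cos sk=P(u)$, a polynomial of degree $m$. Let $k_0\in(0,\pi)$, $u_0=\cos k_0$ and $n\ge3$. We have $n(k_0)=n$ and $f'(k_0)=v$ exactly when $F-(f(k_0)+v(k-k_0))^2$ has a zero of multiplicity $n$ at $k_0$. This is equivalent to
\begin{equation}\label{crit}
F'(k_0)=2v\sqrt{F(k_0)},\qquad P-2v^2\text{ has a zero of multiplicity }n-2\text{ at }u_0 .
\end{equation}

\emph{The bound on the order.} For $m=1$, $f''$ has no zero in $(0,\pi)$. Let $m\ge2$ and suppose that $n\ge m+2$. Then $P-2v^2=c(u-u_0)^m$ with $c>0$. The Chebyshev polynomial of degree $m$ contains no term $u^{m-1}$. So the coefficient of $u^{m-1}$ in $P$ is a positive multiple of $\kappa_{m-1}\ge0$, and therefore $u_0\le0$. As $F''$ has mean zero,
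\[
-2v^2=\frac c{2\pi}\int_0^{2\pi}(\cos k+|u_0|)^m\,dk .
\]
By the binomial formula the right side is nonnegative, and it is positive if $u_0\ne0$. Hence $v=0$ and $k_0=\pi/2$. But then $F'(k_0)=c\int_0^{\pi/2}\cos^mk\,dk>0$, contradicting \eqref{crit}.

\emph{The dimension.} Let $3\le n\le m+1$. Near $k_0$, $u$ is a coordinate and $1-u\neq0$. So $\kappa\mapsto(F,F',\dots,F^{(m-1)})(k_0)$ is a linear isomorphism. It follows that, where $F(k_0)>0$, the map $\kappa\mapsto(f,f',\dots,f^{(m-1)})(k_0)$ is a local diffeomorphism.

Consider the equations $f''=\dots=f^{(n-1)}=0$ for $(k,\kappa)$ at a point of order $n$. Since $n-2\le m-1$, the first $n-3$ of them have independent differentials in $\kappa$. Their $k$-derivatives vanish, while $\partial_kf^{(n-1)}\ne0$. So the solutions form a manifold of dimension $m+3-n$, and its projection to $\kappa$-space is an immersion. Thus $\dim\cI_n\le m+3-n$. It remains to find one solution with all $\kappa_s>0$, $v\ne0$ and $F''(\pi)\ne0$, since these conditions are open.

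\emph{Existence.} Put $r=n-2$. By \eqref{Fq}, $F_{r+1}''=(1+u)^rR(u)$ with $R(-1)\ne0$. For $(k_0,v)$ near $(\pi,0)$ define
\[
P(u)=2v^2+(u-\cos k_0)^r\big(R(u)+c\big),
\]
where $c=c(k_0,v)$ is chosen so that $P(\cos k)$ has mean zero. The function $c$ is analytic and $c(\pi,0)=0$. So $P$ defines couplings close to those of $F_{r+1}$, and these are positive.

The function $F'(k_0)-2v\sqrt{F(k_0)}$ vanishes at $(\pi,0)$. Its $v$-derivative there is $-2\sqrt{F(\pi)}\ne0$, because $F'(\pi)=0$ for all couplings. The implicit function theorem gives a solution $v=v(k_0)$ with $v(\pi)=0$. For small $\delta=\pi-k_0>0$, \eqref{crit} shows that $k_0$ has order exactly $n$. Moreover,
\[
0=F'(\pi)=2vf(k_0)+2v^2\delta+\int_{k_0}^\pi(\cos k-\cos k_0)^r(R+c)\,dk .
\]
The integral has modulus $\asymp\delta^{2r+1}$, so $|v|\asymp\delta^{2r+1}$. Since $|F''(\pi)-2v^2|\asymp\delta^{2r}$, both $v$ and $F''(\pi)$ are nonzero.

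c) By a) and b), no other values of $n_{\max}$ occur, and $\cK\setminus\Sigma_3$ has dimension at most $m-1$.

For odd $n\ge5$ we have $\Sigma_n\subset\cI_n$. Also, $\Sigma_n$ contains the manifold of b), minus the sets $\cI_{n'}$ with $n'>n$. These sets have smaller dimension.

For $n=2q\ge4$ we have $\Sigma_n\subset L_q\cup\cI_n$, and $m+3-2q\le m+1-q$. Also, $\Sigma_n$ contains a neighbourhood of $F_q$ in $L_q$, minus the sets $\cI_{n'}$ with $n'>2q$. These sets have dimension at most $m+2-2q<m+1-q$.
\end{proof}

\begin{example}
For $m\ge2$ the slowest rate $t^{-1/(2m)}$ is attained only when $F$ is a multiple of $1-\cos^{2m}(k/2)$, that is, for $\kappa_s\propto\binom{2m}{m-s}$. For $m=3$ the possible rates are $t^{-1/3}$, $t^{-1/4}$ and $t^{-1/6}$, the last one for $\kappa\propto(15,6,1)$. The rate $t^{-1/5}$ first appears at $m=4$.
\end{example}

\section{The anharmonic chain}\label{sec:nonlin}

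From now on $\beta=1$. After rescaling, $\eps^2$ can equally be read as the temperature of a fixed chain. For $k\in\frac{2\pi}N\Z$ let
\[
\hat p=N^{-1/2}\sum_xe^{-ikx}p_x,\qquad S^\eps(j,t)=\la p_j(t)p_0(0)\ra,\qquad
\hat S(k,t)=\sum_{j\in\Z/N\Z}e^{-ijk}S^\eps(j,t)=\la\hat p(t)\overline{\hat p(0)}\ra .
\]
Time reversal $p\to-p$ and stationarity show that $\hat S$ is real, and even in $t$ and in $k$. For $0<k<2\pi$ define
\begin{equation}\label{Gamma}
G(k)=\frac{2\chi}{f(k)}\sum_{s=1}^ms\kappa_s(1-\cos sk),\qquad
\Gamma(k)=\frac{G(k)^2}{2v_0\,(v_0^2-f'(k)^2)} .
\end{equation}
To first order, $\eps G$ is the change of frequency per unit of uniform strain.

\begin{theorem}\label{thm:kin}
Let $\kappa\in\cK$ and $k_*\in(0,2\pi)$. There is a real number $\Delta(k_*)$ with the following property. If
\begin{equation}\label{limit}
\eps\to0,\qquad N\eps^2\to\infty,\qquad \tfrac{2\pi}N\Z\ni k\to k_*,
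\end{equation}
then for every $T>0$
\[
\sup_{|t|\le T\eps^{-2}}\Big|\hat S(k,t)-e^{-\Gamma(k_*)\eps^2|t|}\cos\big((f(k)+\eps^2\Delta(k_*))t\big)\Big|\longrightarrow0 .
\]
\end{theorem}

To describe a peak, fix $k_*\in[0,2\pi)$ with order $n$, constants $\varsigma,\lambda$ and velocity $v_*=f'(k_*)$. Take $\phi$ whose Fourier transform $\hat\phi(y)=\int\phi(w)e^{-iwy}dw$ lies in $C_c^\infty(\R)$. Extend $S^\eps$ periodically in $j$, and put
\[
\Pi=\sum_{j\in\Z}\phi\Big(\frac{j-v_*t}{\lambda t^{1/n}}\Big)e^{ijk_*}S^\eps(j,t).
\]

\begin{corollary}\label{cor}
Let $\eps\to0$, $N\eps^2\to\infty$ and $t\to\infty$.
\begin{itemize}
\item[a)] If $k_*\ne0$ and $\eps^2t$ stays bounded, then, with $\psi=(f(k_*)+\eps^2\Delta(k_*))t$,
\[
\Pi=\frac12e^{-\Gamma(k_*)\eps^2t}\Big(e^{i\psi}\int\phi\,\cA_n^\varsigma+\mathbf 1_{\{v_*=0\}}\,e^{-i\psi}\int\phi\,\cA_n^{-\varsigma}\Big)+o(1).
\]
\item[b)] If $k_*=0$ and $\eps t^{2/3}\to0$, then $\Pi\to\frac12\int\phi\,\Ai$.
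\end{itemize}
\end{corollary}

\begin{example}
For $m=\kappa_1=1$ we get $\Gamma\equiv2\chi^2$. For the central Pearcey peak of the chain $\kappa=(1,\frac14)$ we get $\Gamma(\pi)=\chi^2/\sqrt2$. The values $\eps\chi=0.01$ and $0.1$ of \cite[Section 3.3]{GKMM} then give lifetimes of about $14000$ and $140$. This agrees qualitatively with the survival and the destruction reported there, although those simulations start from the harmonic Gibbs measure.
\end{example}

\subsection{Gibbs measure and polynomial observables}
We use the coordinates $p_x$ and $y_x=q_{x+1}-q_x$, which satisfy $\sum p_x=\sum y_x=0$. Let
\[
\sigma_x=\partial H_\eps/\partial y_x=\sigma^0_x+\eps\sigma^1_x+\eps^2\sigma^2_x .
\]
Then $\sigma^0=By$, where $B$ is the convolution with symbol $B(k)$. The generator of the flow $\Phi_t$ is $\cL=\cL_0+\eps\cL_1+\eps^2\cL_2$, given by
\[
\cL y_x=p_{x+1}-p_x,\qquad \cL p_x=\sigma_x-\sigma_{x-1}.
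\]
We write $\sT$ for the shift and $Q_x=\sT^xQ$ for the translates of an observable $Q=Q_0$. The norm of $L^r$ of the Gibbs measure is $\|\cdot\|_r$. A sum over $\partial_z$ runs over all coordinates $y_z$ and $p_z$.

Since $V''\ge1-\chi^2/(3\gamma)$ and $\kappa_1>0$, the Hessian of $H_\eps$ in $(y,p)$ has a positive lower bound independent of $\eps$ and $N$. The Brascamp--Lieb inequality \cite{BL} therefore gives
\begin{equation}\label{Poinc}
\|Q-\la Q\ra\|_2^2\le C\sum_z\|\partial_zQ\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $X=g\cdot y+g'\cdot p$, where $g,g'$ are real vectors of bounded Euclidean norm. Let $g^\circ$ denote $g$ minus its mean. Then $\|X\|_r\le C_r(|g|+|g'|)$ for every $r<\infty$, and
\[
\la e^{iX}\ra=\exp\big(-\tfrac12g^\circ\cdot B^{-1}g^\circ-\tfrac12|g'^\circ|^2\big)+O(\eps).
\]
\end{lemma}

\begin{proof}
We have $\la X\ra=0$ by translation invariance and the constraints. Applying \eqref{Poinc} to the powers of $X$ gives the moment bounds. The momenta are Gaussian and independent of $y$, so we may assume $g'=0$.

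The vector $w=B^{-1}g^\circ$ has zero sum. Integration by parts along $w$ gives $\la (w\cdot\sigma) e^{i\xi X}\ra=i\xi(w\cdot g^\circ)\la e^{i\xi X}\ra$. Now $w\cdot\sigma-X=w\cdot(\sigma-\sigma^0)$ has mean zero, so it is $O(\eps)$ in $L^2$ by \eqref{Poinc}. Hence $\varphi(\xi)=\la e^{i\xi X}\ra$ satisfies $\varphi'=-\xi(w\cdot g^\circ)\varphi+O(\eps)$.
\end{proof}

In particular the Gibbs measure converges locally, with all moments, to the centred Gaussian measure $\mu_0$ on $\Z$ with covariance $B^{-1}\oplus\mathrm{Id}$. We write $\la\cdot\ra_0$ for its average.

Let $\cP$ be the algebra of complex polynomials in $(y_z,p_z)_{z\in\Z}$ whose coefficients decay faster than any power of the largest $|z|$ involved. They are evaluated on the ring by periodic extension. For $\xi\in\T$ let $e(\xi)$ be the plane wave
\[
p_z=e^{i\xi z},\qquad y_z=\rho(\xi)e^{i\xi z},\qquad\rho(\xi)=i(e^{i\xi}-1)/f(\xi).
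\]
Its harmonic evolution is $e^{-itf(\xi)}e(\xi)$. The function $\rho$ is smooth, has no zeros, and satisfies $\rho(\xi+2\pi)=-\rho(\xi)$. So $e(\xi)$ and $e(\xi+2\pi)$ span the waves of wave number $\xi$.

The \emph{symbol} $\tilde Q(\xi_1,\dots,\xi_d)$ of a homogeneous $Q\in\cP$ of degree $d$ is its symmetric multilinear form evaluated at $e(\xi_1),\dots,e(\xi_d)$. Symbols are exactly the smooth symmetric functions on $\T^d$. Convergence in $\cP$ means $C^\infty$ convergence of symbols. On symbols, the operators $\cL_0$ and
\[
d_k:=1-e^{-ik}\sT
\]
act as multiplication by $-i\sum f(\xi_l)$ and by $1-e^{i(\sum\xi_l-k)}$. Therefore
\begin{equation}\label{div}
Q\in d_k\cP\quad\Longleftrightarrow\quad\tilde Q=0\text{ on }\Big\{\sum\xi_l\in k+2\pi\Z\Big\}.
\end{equation}

Fix a linear $a\in\cP$ whose symbol equals $1$ near $k_*$ and is supported in a small neighbourhood of $k_*$ in $(0,2\pi)$. For $k$ near $k_*$,
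\begin{equation}\label{ahat}
\hat a:=N^{-1/2}\sum_xe^{-ikx}a_x=\tfrac12\big(\hat p+\hat y/\rho(k)\big).
\end{equation}

\subsection{The random phase}
We work along a sequence \eqref{limit}. All estimates are uniform for $|t|\le T\eps^{-2}$, and constants may depend on $T$. Abbreviate $f=f(k)$, $v=f'(k)$, $G=G(k)$, and put
\[
c_\pm=\pm v_0-v,\qquad\nu_\pm=-\frac G{2c_\pm},\qquad w^\pm_x=y_{x-1}\mp\frac{p_x}{v_0},\qquad I^\pm_x=p_x\mp\frac{\sigma_x}{v_0}.
\]
By \eqref{sound}, $c_+>0>c_-$. The $w^\pm$ are the two sound fields, and $\cL w^\pm_x=I^\pm_x-I^\pm_{x-1}$. Set
\[
\eta^0=\sum_\pm\nu_\pm w^\pm,\qquad \sum_\pm\nu_\pm I^\pm=I^0+\eps I^1+\eps^2I^2 .
\]

Fix a smooth function $\Theta$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. We define the time dependent linear observable
\begin{equation}\label{theta}
\theta_x=\sum_\pm\nu_\pm\sum_z\Big(\mathbf 1_{\{z\le0\}}-\Theta\big(\eps(z-c_\pm t)\big)\Big)w^\pm_{x+z}.
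\end{equation}
It sums the sound fields that a phonon now at $x$ has crossed during the time $t$. Its kernel is supported in $|z|\le C\eps^{-2}$ and has total variation at most $C$. Put
\[
\eta_x=\theta_x-\theta_{x-1},\qquad E_x=e^{-ikx+i\eps\theta_x},\qquad[Q]=N^{-1/2}\sum_xE_xQ_x .
\]
Since $e^{-ik}E_{x-1}=E_xe^{-i\eps\eta_x}$, every observable $Q$ satisfies
\begin{equation}\label{sbp}
[d_kQ]=[(1-e^{-i\eps\eta})Q].
\end{equation}

Let $\cN_r(Q)=\|Q\|_r+\sum_z\|\partial_zQ\|_r$. We call a sequence of observables \emph{tame} if $\cN_r$ is bounded along it for every $r<\infty$. We call a tame sequence $\zeta$ \emph{slow} if moreover $\|\zeta\|_r\to0$ and $\cN_r(\sT\zeta-\zeta)\to0$ for every $r<\infty$. Both classes are closed under sums and products. Convergent sequences in $\cP$ are tame, and so is $\eta$.

Call a kernel $h$ \emph{admissible} if it is supported in an interval of length $O(1/\eps)$, with $h=O(\eps)$ and $h(z+1)-h(z)=O(\eps^2)$. Write $h*P=\sum_zh(z)P_z$. If $P$ is a fixed local polynomial, then $h*(P-\la P\ra)$ is slow. Indeed, its $L^2$ norm is $O(\eps^{1/2})$ by \eqref{Poinc}, the higher norms tend to zero by interpolation, and the other conditions are immediate.

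The kernels $h_\pm(z)=\Theta(\eps(z-c_\pm t))-\Theta(\eps(z+1-c_\pm t))$ are admissible and have sum $1$. Summation by parts in \eqref{theta} gives
\begin{equation}\label{eta}
\eta=\eta^0-\eta^1,\qquad\eta^1=\sum_\pm\nu_\pm\,h_\pm*w^\pm,
\end{equation}
and $\cL\theta=\sum_\pm\nu_\pm(I^\pm-h_\pm*I^\pm)$. Both $\eta^1$ and $\eps^{-1}(\sT\eta^1-\eta^1)$ are slow.

Up to $\eps$ times a slow term, $\partial_t\theta$ equals $-\sum_\pm\nu_\pm c_\pm h_\pm*w^\pm$. The linear part of $I^\pm$ is $\mp v_0w^\pm$ plus a discrete gradient, and $h_\pm*$ turns the gradient into $\eps$ times a slow term. Since $\pm v_0-c_\pm=v$, we obtain
\begin{equation}\label{thetadot}
\dot\theta:=(\partial_t+\cL)\theta=I^0+v\eta^1+\eps\big(I^1-\la I^1\ra_0\big)+\eps\zeta+\eps^2I^2,\qquad\zeta\text{ slow}.
\end{equation}

For $Q\in\cP$ define the seminorm
\[
\cD(Q)=\Big\|\sum_{x\in\Z}e^{-ik_*x}\frac{\partial Q_x}{\partial y_0}\Big\|_{L^2(\mu_0)}+\Big\|\sum_{x\in\Z}e^{-ik_*x}\frac{\partial Q_x}{\partial p_0}\Big\|_{L^2(\mu_0)} .
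\]
The next two lemmas are proved in Appendices \ref{app:A} and \ref{app:B}.

\begin{lemma}\label{lem:est}
There is a constant $C$ such that the following hold.
\begin{itemize}
\item[a)] $\|[Q]\|_2\le C\cN_2(Q)$ for every smooth observable $Q$.
\item[b)] If $Q\to Q_*$ in $\cP$, then $\limsup\|[Q]\|_2\le C\cD(Q_*)$.
\item[c)] If $Q$ converges in $\cP$ and $\zeta$ is slow, then $\|[\zeta Q]\|_2\to0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:alg}
{\rm a)} There are linear $J,J'\in\cP$ and quadratic $b,K\in\cP$, depending continuously on $k$ near $k_*$, such that
\begin{gather}
(\cL_0+if)a=d_kJ,\qquad J=va+d_kJ',\label{hom1}\\
(\cL_0+if)b+\cL_1a+iI^0a+i\eta^0J=d_kK.\label{hom2}
\end{gather}
{\rm b)} Let $R\in\cP$ be odd and of degree at most $3$. There is $\Delta\in\mathbb C$ such that for every $\delta>0$ some $c\in\cP$ satisfies
\[
\cD\big(R+(\cL_0+if(k_*))c+i\Delta a\big)\le\delta .
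\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:kin}}
Consider the odd cubic polynomial
\[
R=\cL_2a+\cL_1b+iI^0b+i\big(I^1-\la I^1\ra_0\big)a+\tfrac12(\eta^0)^2J+i\eta^0K .
\]
Fix $\delta>0$, and let $\Delta$ and $c$ be given by Lemma \ref{lem:alg} b) for the value of $R$ at $k_*$. The number $\Delta$ depends neither on $\delta$ nor on $T$. Put $a^\eps=a+\eps b+\eps^2c$ and $A(t)=[a^\eps]$.

\emph{Step 1: $A$ is an approximate eigenfunction.} We have
\[
(\partial_t+\cL+if)A=[Y],\qquad Y=(\cL+if)a^\eps+i\eps\dot\theta a^\eps .
\]
Write $Q\approx Q'$ if $\|[Q-Q']\|_2=o(\eps^2)$. By Lemma \ref{lem:est} a) and c), we may discard terms of the form $\eps^3\times$ tame, and of the form $\eps^2\times$ slow $\times$ a convergent element of $\cP$. So \eqref{thetadot}, \eqref{hom1} and \eqref{hom2} give
\begin{multline*}
Y\approx d_kJ+\eps\big(d_kK-i\eta^0J+iv\eta^1a\big)\\
+\eps^2\big(\cL_2a+\cL_1b+iI^0b+i(I^1-\la I^1\ra_0)a+(\cL_0+if)c\big).
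\end{multline*}
The remainder of the second order Taylor expansion of $1-e^{-i\eps\eta}$ is $\eps^3$ times a tame term. Thus \eqref{sbp} and \eqref{eta} give
\[
d_kJ\approx i\eps(\eta^0-\eta^1)J+\tfrac12\eps^2(\eta^0)^2J,\qquad\eps\, d_kK\approx i\eps^2\eta^0K .
\]
The terms of order $\eps$ now add up to $-i\eps\eta^1(J-va)=-i\eps\eta^1d_kJ'$. Moreover,
\[
\eps\eta^1d_kJ'=\eps\, d_k(\eta^1J')+\eps e^{-ik}(\sT\eta^1-\eta^1)\sT J'\approx0 .
\]
Here we used \eqref{sbp} for the first term and the slowness of $\eps^{-1}(\sT\eta^1-\eta^1)$ for the second. Hence $Y\approx\eps^2(R+(\cL_0+if)c)$. Since $A=[a]+O(\eps)$ in $L^2$, Lemma \ref{lem:est} b) yields
\[
\big\|(\partial_t+\cL+if+i\eps^2\Delta)A\big\|_2\le\eps^2\big(C\delta+o(1)\big),
\]
with $C$ independent of $\delta$.

We integrate this bound along the flow, which preserves the measure. Then we let $\eps\to0$, and afterwards $\delta\to0$. Writing $[a]_t$ for $[a]$ formed with the phase at time $t$, we get
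\begin{equation}\label{transport}
[a]_t\circ\Phi_t=e^{-i(f+\eps^2\Delta)t}[a]_0+o(1)\qquad\text{in }L^2 .
\end{equation}

\emph{Step 2: the initial value.} At $t=0$ the kernel of $\theta$ is bounded and supported in $|z|\le C/\eps$. So $\zeta=e^{-i\eps\theta}-1$ is tame and $\|\zeta\|_r=O(\eps^{1/2})$. Also $\zeta-\sT^{-1}\zeta=e^{-i\eps\theta}(1-e^{i\eps\eta})$ has $\cN_r=O(\eps)$. Thus $\zeta$ is slow, and $\hat a-[a]_0=[\zeta a]_0\to0$ in $L^2$.

\emph{Step 3: a static average.} Gaussian integration by parts in $p$ gives
\[
\la[a]_t\,\overline{\hat p}\ra=\frac12\la e^{i\eps\theta}\ra+i\eps\la e^{i\eps\theta}a\ra\sum_ze^{ikz}\frac{\partial\theta}{\partial p_z}=\frac12\la e^{i\eps\theta}\ra+O(\eps).
\]
The sum over $z$ is bounded because the kernel has bounded variation and $k$ stays away from $2\pi\Z$.

Up to an error $O(\eps^{-1/2})$ in $\ell^2$ and up to signs, the two kernels in \eqref{theta} are indicators of disjoint intervals of lengths $|c_\pm t|$. We apply Lemma \ref{lem:gauss} to $X=\eps\theta$. Removing the means changes the variance by $O(1/(N\eps^2))$. Replacing $B^{-1}$ by $B(0)^{-1}=v_0^{-2}$ changes it by $O(\eps)$, again by bounded variation. The variance is therefore
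\[
\eps^2\sum_\pm\nu_\pm^2|c_\pm t|\frac2{v_0^2}+o(1)=\frac{\eps^2|t|G^2}{2v_0^2}\Big(\frac1{v_0-v}+\frac1{v_0+v}\Big)+o(1)=2\Gamma(k_*)\eps^2|t|+o(1).
\]

\emph{Step 4: conclusion.} Pair \eqref{transport} with $\hat p\circ\Phi_t$. By Steps 2 and 3,
\[
\la\hat a(0)\overline{\hat p(t)}\ra=\tfrac12e^{i(f+\eps^2\Delta)t-\Gamma(k_*)\eps^2|t|}+o(1).
\]
By time reversal, $\la\hat y(0)\overline{\hat p(t)}\ra$ is odd in $t$. Adding the formulas for $t$ and $-t$ and using \eqref{ahat}, we find
\[
\hat S(k,t)=e^{-\Gamma(k_*)\eps^2|t|}\cos\big((f+\eps^2\Delta)t\big)+o(1).
\]
Finally, $\hat S$ is real. Choose $t=T\eps^{-2}+O(1)$, with $t\le T\eps^{-2}$, such that $\sin((f+\eps^2\operatorname{Re}\Delta)t)=1$. Taking imaginary parts gives $\sinh(T\operatorname{Im}\Delta)=0$. So $\Delta$ is real. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $L=\lambda t^{1/n}$. Poisson summation gives
\[
\Pi=\frac LN\sum_{k\in\frac{2\pi}N\Z}e^{-iv_*t(k-k_*)}\,\hat\phi\big(L(k-k_*)\big)\,\hat S(k,t).
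\]
Only $|k-k_*|\le C/L$ contributes. In case a), Theorem \ref{thm:kin} holds uniformly in this window, since it holds along every sequence. We insert it and split the cosine into exponentials. As $t/N\to0$, the sums may be replaced by integrals in $y=L(k-k_*)$.

The first exponential gives $\frac1{2\pi}\int e^{i\varsigma y^n/n}\hat\phi(y)\,dy=\int\phi\,\cA_n^\varsigma$. The second gives the same expression with $-\varsigma$ if $v_*=0$. Otherwise it contains the factor $e^{-2iv_*ty/L}$ and tends to zero.

In case b), for $k\notin2\pi\Z$ we have
\[
(\cL\pm if)(\hat p\pm\hat y/\rho)=(1-e^{-ik})\widehat{(\sigma-\sigma^0)},
\]
which is $O(\eps|k|)$ in $L^2$ by \eqref{Poinc}. Hence $\hat S(k,t)=\cos(tf(k))+O(\eps|k|t)$. The error is $O(\eps t^{2/3})$ in the window, and the single term $k=0$ is negligible. We conclude as before.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:est}}\label{app:A}

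a) Write $\cN=\cN_2(Q)$, $Z_n=\sum_{x=1}^nE_xQ_x$ and $M_n=\|Z_n\|_2^2$. By translation invariance, any sum over $n$ consecutive sites has the same norm as $Z_n$. We first show that, for each fixed $C_0$,
\begin{equation}\label{block}
M_n\le Cn\cN^2\qquad\text{for }n\le C_0\eps^{-2}.
\end{equation}
We apply \eqref{Poinc} to $\overline{E_0}Z_n=\sum_{x=1}^ne^{-ikx+i\eps(\eta_1+\dots+\eta_x)}Q_x$.

Its mean is $\sum_xe^{-ikx}m_x$, where $m_x=\la e^{i\eps(\theta_0-\theta_{-x})}Q\ra$. We have $|m_x|\le\cN$ and $|m_{x+1}-m_x|\le C\eps\cN$. Since $k$ stays away from $2\pi\Z$, Abel summation bounds the mean by $C(1+\eps n)\cN\le C\sqrt n\,\cN$.

Its derivatives satisfy
\[
E_0\,\partial_z(\overline{E_0}Z_n)=\sum_{x=1}^nE_x\partial_zQ_x+i\eps\sum_{l=1}^n(\partial_z\eta_l)\sum_{x=l}^nE_xQ_x .
\]
Here $\partial_z\eta_l$ is a deterministic function of $z-l$ with bounded $\ell^1$ norm. Young's convolution inequality, applied to both sums, gives
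\[
M_n\le Cn\cN^2+C\eps^2\sum_{l=1}^nM_l .
\]
The discrete Gronwall inequality now gives \eqref{block}.

Next, $\la[Q]\ra=0$ by translation invariance, and
\[
\partial_z[Q]=N^{-1/2}\Big(\sum_xE_x\partial_zQ_x+i\eps\sum_x(\partial_z\theta_x)E_xQ_x\Big).
\]
The first sum has $L^2$ norm at most $\cN$. In the second, the weight $\partial_z\theta_x$ has bounded variation in $x$ and is supported in an interval of length $O(\eps^{-2})$. By Abel summation and \eqref{block}, this sum has norm at most $C\eps^{-1}\cN$. So $\|\partial_z[Q]\|_2\le CN^{-1/2}\cN$, and \eqref{Poinc} proves a).

b) For a fixed integer $\ell$ let $Q^\ell=\ell^{-1}\sum_{x=0}^{\ell-1}e^{-ikx}Q_x$. Then $Q-Q^\ell=d_kQ'$, with $Q'$ convergent in $\cP$. By \eqref{sbp} and a), $\|[Q-Q^\ell]\|_2=O_\ell(\eps)$.

The mean of $Q^\ell$ is $O(1/\ell)$, and its variance is $O(1/\ell)$ by \eqref{Poinc}. Also $\cN_r(Q^\ell)\le\cN_r(Q)$. By interpolation,
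\begin{equation}\label{small}
\lim_{\ell\to\infty}\limsup_{\eps\to0}\|Q^\ell\|_4=0 .
\end{equation}
By local convergence to $\mu_0$ and the decay of the coefficients,
\[
\limsup_{\eps\to0}\sum_z\|\partial_{y_z}Q^\ell\|_2\le\frac1\ell\sum_{z\in\Z}\Big\|\sum_{x=-z}^{\ell-1-z}e^{-ik_*x}\partial_{y_0}\sT^xQ_*\Big\|_{L^2(\mu_0)} .
\]
As $\ell\to\infty$, the right side tends to the first term of $\cD(Q_*)$. The derivatives in $p$ give the second term. Applying a) to $Q^\ell$ and letting $\ell\to\infty$ proves b).

c) With the same notation,
\[
\zeta Q=\zeta Q^\ell+d_k(\zeta Q')+e^{-ik}(\sT\zeta-\zeta)\sT Q' .
\]
For fixed $\ell$, the brackets of the last two terms tend to zero by \eqref{sbp} and a). For the first term,
\[
\cN_2(\zeta Q^\ell)\le\|\zeta\|_4\,\cN_4(Q)+\cN_4(\zeta)\|Q^\ell\|_4 .
\]
Now a) and \eqref{small} finish the proof. \qed

\section{Proof of Lemma \ref{lem:alg}}\label{app:B}

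a) Define
\[
\tilde J(\xi)=-i\,\frac{f(\xi)-f(k)}{1-e^{i(\xi-k)}}\,\tilde a(\xi).
\]
This function is smooth. It equals $v$ at $\xi=k$, and it vanishes at $k+2\pi$, $0$ and $2\pi$. Together with \eqref{div}, this gives \eqref{hom1}.

Let $W=\cL_1a+iI^0a+i\eta^0J$ and $\Omega=f(\xi_1)+f(\xi_2)-f(k)$. By \eqref{div}, we need $i\Omega\tilde b=\tilde W$ on the curve $\mathcal C=\{\xi_1+\xi_2\in k+2\pi\Z\}\subset\T^2$.

We first locate the zeros of $\Omega$ on $\mathcal C$. The number $|f(\xi)|$ is the Euclidean norm of the vector $(\sqrt{\kappa_s}\,|1-e^{is\xi}|)_s$. Each component is subadditive in $\xi$, and the first is strictly so when both summands lie outside $2\pi\Z$. Hence $|f(\xi_1)|$, $|f(\xi_2)|$ and $|f(k)|$ satisfy all three strict triangle inequalities, unless $\xi_1$ or $\xi_2$ lies in $2\pi\Z$. So the only zeros are $(0,k)$, $(2\pi,k)$ and their transposes. They are simple, because the derivative of $\Omega$ along $\mathcal C$ there is, up to sign, $c_\pm\ne0$.

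We now check that $\tilde W$ vanishes at these zeros. The waves $e(0)$ and $e(2\pi)$ are constant configurations; let $\bar y$ be the strain of one of them. We have
\[
\cL_1p_z=\chi\sum_s\kappa_s\big((q_{z+s}-q_z)^2-(q_z-q_{z-s})^2\big).
\]
Linearize this at the constant configuration in the direction $e(k)$, for which $q_z=ie^{ikz}/f$. The result is $-2iG\bar y\,e^{ikz}$. The wave with $p_z=e^{ikz}$ and $y=0$ is $\frac12(e(k)+e(k+2\pi))$, and $a$ takes the value $\frac12$ on it. So $\cL_1a$ contributes $-iG\bar y$ to $2\tilde W$.

Since $a$ and $J$ vanish on constant configurations, the other two terms of $W$ contribute $i(I^0+v\eta^0)$, evaluated at the constant configuration. There the linear part of $I^\pm$ equals $\mp v_0w^\pm$, so
\[
I^0+v\eta^0=-\sum_\pm\nu_\pm c_\pm w^\pm=\frac G2(w^++w^-)=G\bar y .
\]
The contributions cancel. Thus $\tilde W/(i\Omega)$ is smooth and symmetric on $\mathcal C$, and it is jointly smooth in $k$. Any smooth symmetric extension to $\T^2$, chosen smoothly in $k$, defines $b$. Division by the symbol of $d_k$ then defines $K$.

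b) Write $R={:}R^{(3)}{:}+R^{(1)}$, where $R^{(3)},R^{(1)}\in\cP$ are homogeneous of degrees $3$ and $1$, and the colons denote Wick ordering with respect to $\mu_0$. The harmonic flow is linear and preserves $\mu_0$, so $\cL_0$ commutes with Wick ordering.

For linear $Q$, we have $\cD(Q)=0$ if $\tilde Q$ vanishes at $k_*$ and $k_*+2\pi$. Put $\Delta=i\tilde R^{(1)}(k_*)$. The multiplier of $\cL_0+if(k_*)$ is $0$ at $k_*$, and it is $2if(k_*)\ne0$ at $k_*+2\pi$. So there is a linear $c^{(1)}$ with
\[
\cD\big(R^{(1)}+(\cL_0+if(k_*))c^{(1)}+i\Delta a\big)=0 .
\]

For homogeneous cubic $Q$, the two sums in $\cD({:}Q{:})$ are Wick ordered quadratic forms. The covariance of $\mu_0$ is bounded on $\ell^2$, so their norms are bounded by the $\ell^2$ norms of their coefficients. By Parseval's identity,
\[
\cD({:}Q{:})^2\le C\int_{\mathcal S}|\tilde Q|^2,\qquad\mathcal S=\{\xi_1+\xi_2+\xi_3\in k_*+2\pi\Z\}\subset\T^3 .
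\]
Let $\Omega_3=f(\xi_1)+f(\xi_2)+f(\xi_3)-f(k_*)$. This function is analytic on each of the two tori that form $\mathcal S$. It is not constant on either, because its derivative $f'(\xi_1)-f'(\xi_3)$ does not vanish identically. So $\Omega_3\ne0$ almost everywhere on $\mathcal S$.

For $\varkappa>0$ take $\tilde c^{(3)}=-\tilde R^{(3)}/(\varkappa-i\Omega_3)$. Then $R^{(3)}+(\cL_0+if(k_*))c^{(3)}$ has symbol $\varkappa\tilde R^{(3)}/(\varkappa-i\Omega_3)$. By dominated convergence, this tends to zero in $L^2(\mathcal S)$ as $\varkappa\to0$. So $c=c^{(1)}+{:}c^{(3)}{:}$ has the required property for small $\varkappa$. \qed

\end{document}
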